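\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\M}{\mathbf M}
\newcommand{\sq}{\sim_{\Q}}

\title[Boundedness of elliptic Calabi--Yau varieties]{A short proof of
boundedness for elliptic Calabi--Yau varieties with a rational section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar, Di Cerbo and Svaldi proved that elliptic Calabi--Yau manifolds with a
rational section are bounded up to flops in each dimension. We give a short
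proof of this theorem, of its klt version, and of the analogous statement for
rationally connected log Calabi--Yau pairs of fixed index. We use neither the
boundedness of Fano varieties and Fano type fibrations nor the theory of
complements. The main steps are an inequality for multiplicities at a very
general point of a Mori fibre space and a count of sections in Weierstrass
coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero. Each theorem
below asserts the existence of a small birational map to a variety or pair of
bounded degree. By the Lefschetz principle we may therefore give the proofs
over $\C$.

Call a projective manifold $Y$ \emph{Calabi--Yau} when its fundamental group
and canonical bundle are trivial and $h^i(\cO_Y)=0$ for $0<i<\dim Y$. The
boundedness problem for these manifolds is most accessible in the presence of
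an elliptic fibration. Gross \cite{Gro} solved it for elliptic threefolds, up
to birational equivalence. For fibrations with a section, Di Cerbo and Svaldi
\cite{DCS} reached dimension five under a hypothesis on the base, and Birkar,
Di Cerbo and Svaldi \cite{BDCS} settled all dimensions. The purpose of this
paper is to give a simpler proof of the last result.

\subsection*{Boundedness of elliptic Calabi--Yau varieties}
The following two statements are Theorems 1.2 and 1.4 of \cite{BDCS}.

\begin{theorem}\label{thm:smooth}
In each dimension $d$, the Calabi--Yau manifolds that carry an elliptic
fibration with a rational section are bounded up to flops.
\end{theorem}

\begin{theorem}\label{thm:klt}
Let $d,l$ be positive integers. Consider the projective klt varieties $Y$ of
dimension $d$ for which
\begin{enumerate}
\item $lK_Y\sim0$, and
\item there is an elliptic fibration $Y\to X$ with a rational section and
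rationally connected base.
\end{enumerate}
These varieties are bounded up to flops.
\end{theorem}

\subsection*{Boundedness of the bases}
Both results depend on the next one, \cite[Theorem 1.5]{BDCS}, which we also
reprove.

\begin{theorem}\label{thm:rc}
Let $n,l$ be positive integers. Consider the projective klt pairs $(X,B)$ of
dimension $n$ for which
\begin{enumerate}
\item $l(K_X+B)\sim0$, and
\item $X$ is rationally connected.
\end{enumerate}
These pairs are log bounded up to flops.
\end{theorem}

Han and Jiang \cite{HJ} simplified the original proof of
Theorem~\ref{thm:rc} by working with generalised pairs, whose index they
control with complements. Both proofs rely on Birkar's boundedness of Fano type
fibrations \cite{BirF}, and through it on the boundedness of complements and
the BAB theorem \cite{BirA,BirB}. More general or stronger results have since
been obtained, for rationally connected pairs in \cite{BirS,Xu} and for
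fibrations in \cite{Fil,JJZ,EFGMS,Zhu}.

We use none of the results just mentioned. Our main inputs are the minimal model
program, the canonical bundle formula, and the theorems of
Hacon--M\textsuperscript{c}Kernan--Xu and Birkar--Zhang stated in
\S\ref{sec:prelim}. They all predate the BAB theorem, and \cite{BDCS} draws on
the same sources in addition to \cite{BirF}.

\subsection*{Strategy of proof}
Earlier proofs put each stage of a tower of fibrations into a bounded family.
We carry a single number up the tower instead. For a big divisor $D$, let
$\tau(D)$ be the supremum of the multiplicities at a very general point of
effective divisors $\Q$-linearly equivalent to $D$. If $g\colon Z\to T$ is a
Mori fibre space in the tower and $H$ is big on $T$, then
\[
\tau(g^*H-K_Z)\le \frac{\tau(H-K_T)+n}{t}
\]
for a uniform $t>0$. This follows from one application of the canonical bundle
formula, on the blow-up of a point of $T$. Combined with effective
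birationality, it gives a birational linear system of bounded volume on $X$.
In this way \S\ref{sec:mult} takes the place of \cite{BirA,BirB,BirF}.

To pass from $X$ to $Y$, the argument of \cite{BDCS} runs a series of minimal
model programs and keeps track of bounded families of morphisms. We expand log
pluricanonical forms on $Y$ in the monomials $x^r,x^ry$ of a Weierstrass
equation and bound the poles of the coefficients. This gives a volume bound
directly. A single criterion, Proposition~\ref{prop:criterion}, turns both
volume bounds into boundedness up to flops.

Several ideas come from earlier work. The tower of Mori fibre spaces is from
\cite{DCS}, the inductive treatment of a $K$-trivial base is from \cite{BDCS},
and the use of generalised pairs of fixed index follows \cite{HJ}. Hacon and Xu
\cite{HX15} passed from bounded fibres to effective birationality on the base
as we do in \S\ref{sec:rc}. Lemma~\ref{lem:threshold} adapts
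\cite[Lemma 6.1]{HMX14} to generalised pairs; compare \cite[\S9]{BirA}. Such
thresholds on the fibres of a Mori fibre space were used to bound volumes in
\cite{Jia,DCS}. Closest to our inequality is the work of Bie, Du and Yu
\cite{BDY}, who combine them with the canonical bundle formula, in an argument
that takes BAB as an input. Lemma~\ref{lem:lift} and
Proposition~\ref{prop:criterion} are variants of arguments in
\cite{DCS,BDCS,HJ}, and Lemma~\ref{lem:local} is the computation behind
Kodaira's formula. We include their proofs.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{KM,BZ}. Divisors have rational coefficients.
Except for families and their parameter spaces, varieties are normal and
projective. Log discrepancies are denoted by $a(E,\cdot)$.

\subsection{Pairs and generalised pairs}\label{ss:pairs}
A \emph{log Calabi--Yau pair of index $l$} is a klt pair $(X,B)$ with $B\ge0$
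and $l(K_X+B)\sim0$. We do not require $l$ to be minimal. There is then a
rational $l$-canonical form $\omega$ with divisor $-lB$, and
\begin{equation}\label{eq:form}
a(E,X,B)=1+\ord_E(\omega)/l .
\end{equation}
On a birational model $V$ the crepant boundary is $B_V=-\dv_V(\omega)/l$. Its
coefficients are at most $1-1/l$.

A \emph{generalised log Calabi--Yau pair of index $p$} is a generalised klt
pair $(Z,B+\M)$ such that $p\M$ descends to a nef Cartier divisor on a
resolution and $p(K_Z+B+\M_Z)\sim0$. In particular $pB$ is integral.

On a $\Q$-factorial variety the trace of a nef part is pseudo-effective. By the
negativity lemma, decreasing the boundary or scaling down the nef part does not
decrease log discrepancies there. So if $Z$ above is $\Q$-factorial, then $Z$
is klt and $-K_Z$ is pseudo-effective.

\subsection{Minimal models}\label{ss:mmp}
We use two standard facts \cite{BCHM}, \cite[Lemmas 4.4, 4.5]{BZ}. A
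generalised klt pair has a $\Q$-factorial model that extracts exactly any given
finite set of exceptional divisors of log discrepancy at most $1$. A
$\Q$-factorial generalised klt pair whose log canonical class is not
pseudo-effective has an MMP ending in a Mori fibre space with $\Q$-factorial
base. We also need the following.

\begin{theorem}\label{thm:good}
Let $(V,\Theta)$ be a log smooth klt pair, projective over a normal variety
$S$. It has a good minimal model over $S$ in either of these cases.
\begin{enumerate}
\item \cite[Theorem 1.1]{HX13} It has one over a dense open subset of $S$.
\item \cite[Theorem 1.2]{HMX18} $S$ is smooth, the pair is log smooth over $S$,
and some closed fibre has a good minimal model.
\end{enumerate}
\end{theorem}

Let $(X,B)$ be log Calabi--Yau of index $l$. Let $V\dashrightarrow X$ be a
birational contraction from a smooth variety on which the exceptional divisors
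and the strict transform of $B$ have simple normal crossings. Define $\Theta_V$
to be that strict transform plus the exceptional divisors with coefficient
$1-\frac1{2l}$. Then
\[
K_V+\Theta_V\sq E_V:=\Theta_V-B_V ,
\]
and $E_V$ is effective with support exactly the exceptional divisors. Hence a
small $\Q$-factorialisation of $(X,B)$ is a good minimal model of
$(V,\Theta_V)$.

\begin{lemma}\label{lem:lift}
Let $(X,B)$ be log Calabi--Yau of index $l$, let $X\to Z$ be a contraction, and
let $Z\dashrightarrow Z'$ be a birational contraction. Then there is a log
Calabi--Yau pair $(X',B')$ of index $l$, birational to $X$, such that the
induced map $X'\to Z'$ is a contraction.
\end{lemma}

\begin{proof}
Take a log resolution $V\to X$ with a morphism $h\colon V\to Z'$. The pair
$(V,\Theta_V)$ has a good minimal model over an open set on which $Z$ and $Z'$
agree. By Theorem~\ref{thm:good}(1) it has one over $Z'$, say $(X',B')$.

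Let $k$ be sufficiently divisible and let $\varphi$ be a local section of
$h_*\cO_V(kE_V)$. Since $E_V$ is exceptional over $X$, the function $\varphi$
has no poles on the generic fibre of $X\to Z$. So $\varphi\in\C(Z')$. Every
prime divisor of $Z'$ appears on $Z$, and is thus dominated by a divisor of
$X$, which is not a component of $E_V$. It follows that $\varphi$ is regular.
Hence $h_*\cO_V(kE_V)=\cO_{Z'}$.

The same holds for the pushforward $E'$ of $E_V$ to $X'$. As $E'$ is semiample
over $Z'$, we get $E'=0$, that is, $B'=B_{X'}$.
\end{proof}

\subsection{ACC and effective birationality}

\begin{theorem}[{\cite[Theorems 1.5, 1.6, 1.3]{BZ}}]\label{thm:BZ}
Fix a bound on the dimension and a DCC set $I\subset[0,1]$. Let $B$ range over
divisors with coefficients in $I$, $\mu$ over $I$, and $\mathbf N$ over
b-divisors that descend to nef Cartier divisors.
\begin{enumerate}
\item The generalised lc thresholds of $B+\mu\mathbf N$ with respect to lc
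pairs with coefficients in $I$ form an ACC set.
\item If $(Z,B+\mu\mathbf N)$ is generalised lc and
$K_Z+B+\mu\mathbf N_Z\equiv0$, then the coefficients of $B$ lie in a fixed
finite set. So does $\mu$ if $\mathbf N\not\equiv0$.
\item For each $p$ there is a multiple $m$ of $p$ with the following property.
If $(W,\Delta)$ is lc with $\Delta$ reduced, $pN$ is nef and Cartier, and
$K_W+\Delta+N$ is big, then $|m(K_W+\Delta+N)|$ defines a birational map.
\end{enumerate}
\end{theorem}

\subsection{The canonical bundle formula}
Let $f\colon X\to Z$ be a contraction. Let $B\ge0$ be such that $(X,B)$ is klt
over the generic point of $Z$ and $K_X+B\sq f^*L$. A prime divisor $E$ over $X$
\emph{dominates} a prime divisor $P$ over $Z$ if $\ord_E$ restricts to
$m_E\ord_P$ on $\C(Z)$, with $m_E\ge1$. On a birational model
$\pi\colon Z'\to Z$, the discriminant and the moduli part are
\begin{equation}\label{eq:disc}
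B_{Z'}=\sum_{P\subset Z'}\Bigl(1-\inf_{E\text{ dominates }P}
\frac{a(E,X,B)}{m_E}\Bigr)P,\qquad \M_{Z'}=\pi^*L-K_{Z'}-B_{Z'} .
\end{equation}
Taking $E\subset X$ shows that $B_Z\ge0$.

\begin{theorem}\label{thm:cbf}
In this situation the following hold.
\begin{enumerate}
\item \cite[Theorem 2.7]{Amb} $\M$ descends to a nef divisor on a resolution of
$Z$. If $(X,B)$ is klt, then $(Z,B_Z+\M)$ is generalised klt.
\item \cite[Theorem 3.1]{FM}, \cite[Theorem 5.1]{Flo} Let $(F,B_F)$ be a
general fibre and let $r$ be minimal with $r(K_F+B_F)\sim0$. Choose $L$ so that
$r(K_X+B)\sim rf^*L$. Let $b$ be the middle Betti number of a smooth model of
the cyclic cover of $F$ defined by the trivialising $r$-canonical form. Then
$m(b)\M_{Z'}$ is integral on every model $Z'$, for a positive integer $m(b)$
depending only on $b$.
\end{enumerate}
\end{theorem}

\subsection{Boundedness of pairs}
A set of log Calabi--Yau pairs is \emph{log bounded up to flops} if each member
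is isomorphic in codimension one to a normal pair in a fixed log bounded
family. When the boundaries are zero we omit the word ``log''.

\begin{theorem}[{\cite[Theorem 3.1]{HMX13}, \cite[Theorem 1.3]{HMX14}}]
\label{thm:HMX}
The $n$-dimensional lc pairs $(W,\Delta)$ with $\Delta$ reduced and
$0<\vol(K_W+\Delta)\le v$ are log birationally bounded. That is, there is a
bounded family of varieties with reduced divisors such that each $W$ is
birational to a member $(V,\Sigma)$, where $\Sigma$ contains the strict
transform of $\Delta$ and all divisors exceptional over $W$.
\end{theorem}

A \emph{log model} of a log Calabi--Yau pair $(X,B)$ is a resolution $W\to X$
with a reduced simple normal crossing divisor $\Delta$ that contains the
exceptional divisors and the strict transform of $B$. Note that
$K_W+\Delta\sq\Delta-B_W$, which is effective with support $\Delta$.

\begin{proposition}\label{prop:criterion}
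Fix $n,l,v$. The $n$-dimensional log Calabi--Yau pairs of index $l$ that have a
log model with $0<\vol(K_W+\Delta)\le v$ are log bounded up to flops.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:HMX}, each $X$ is birational to a fibre $(V,\Sigma)$ of a
fixed family over a base $S$ of finite type, where $\Sigma$ contains the strict
transform of $B$ and the divisors exceptional over $X$. Stratify $S$, resolve,
and make a finite base change. We may then assume that $S$ is smooth, that the
family is log smooth, and that its strata have irreducible fibres.

We have $B_V\le(1-\frac1l)\Sigma$. So every prime divisor of $X$ has log
discrepancy at most $1$ for the klt pair $(V,(1-\frac1l)\Sigma)$. Finitely many
blow-ups of strata extract all divisors with this property
\cite[proof of Proposition 2.36]{KM}, and they can be performed in the family.
We may thus assume that $V\dashrightarrow X$ is a birational contraction.

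The divisor $\Theta_V$ of \S\ref{ss:mmp} is supported on $\Sigma$ and has
coefficients in a finite set. After replacing $S$ by finitely many copies, it
is the restriction of a fixed klt boundary on the family. Discard the
components of $S$ that are not needed. By Theorem~\ref{thm:good}(2), the family
now has a good minimal model over $S$. Over a dense open subset of $S$, its
fibres are minimal models, possibly not $\Q$-factorial, of the original fibres.
Any two minimal models of $(V,\Theta_V)$ are isomorphic in codimension one, and
$(X,B)$ is one of them. We conclude by Noetherian induction on $S$.
\end{proof}

\section{Multiplicities on Mori fibre spaces}\label{sec:mult}

\subsection{Multiplicity at a very general point}
For a big $\Q$-Cartier divisor $D$ on $Z$ and a very general point $z\in Z$,
set
\[
\tau(D)=\sup\{\mult_zG\mid 0\le G\sq D\}.
\]
This does not depend on $z$, because for all $m,k$ the smooth points at which
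some member of $|mD|$ has multiplicity at least $k$ form a closed set. On a
point we set $\tau=0$. We record three properties.
\begin{enumerate}
\item[(T1)] $\tau$ is homogeneous, and $\tau(D)\le\tau(D')$ if $D'-D$ is
pseudo-effective. Indeed, $D'-(1-\epsilon)D$ is big for all $\epsilon>0$.
\item[(T2)] $\tau(D)\le\tau(\phi_*D)$ if $\phi$ is a birational contraction and
$\phi_*D$ is $\Q$-Cartier.
\item[(T3)] $\vol(D)\le\tau(D)^{\dim Z}$, by counting jets at $z$. If $D$ is
very ample then $\tau(D)\le D^{\dim Z}$, as multiplicity is bounded by degree.
\end{enumerate}

\subsection{A uniform threshold}

\begin{lemma}\label{lem:threshold}
For all $n,p$ there is a rational number $t=t(n,p)\in(0,1)$ with the following
property. If $(Z,B+\M)$ is a generalised log Calabi--Yau pair of index $p$ and
dimension at most $n$, and $0\le G\sq-K_Z$, then
$(Z,(1-t)B+tG+(1-t)\M)$ is generalised klt.
\end{lemma}

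\begin{proof}
The log discrepancies of $(Z,(1-s)B+sG+(1-s)\M)$ are affine in $s$. Suppose the
pair fails to be generalised klt for some $s<1$, and take the least such $s$.
We must bound $s$ from below. The pair is generalised lc, and some divisor $E$
has log discrepancy $0$.

For a slightly smaller parameter the pair is generalised klt and $E$ has log
discrepancy less than $1$. Use that pair to pass to a $\Q$-factorial model on
which $E$ appears and nothing else is extracted. Lower the coefficient of $E$
slightly and run an MMP. This is a $(-E)$-MMP, so it ends with a Mori fibre
space $V\to R$ on which $E$ is relatively ample.

Let $B',G'$ be the strict transforms of $B,G$ on $V$ with $E$ omitted, and put
$D=B'+\M_V$. The original log canonical classes are trivial, so their log
discrepancies have not changed. We therefore have
\[
K_V+E+(1-s)D+sG'\sq0,\qquad K_V+eE+D\sq0 ,
\]
where the first pair is generalised lc and $e<1$. Over $R$, the divisor $G'$ is
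nef and $K_V+E+D\sq(1-e)E$ is ample. Hence $D$ is ample over $R$, and
\[
K_V+E+uD\equiv_R0\quad\text{for some }u\in[1-s,1).
\]

The generalised lc threshold of $B'+\M$ with respect to $(V,E)$ is at least
$1-s$. By Theorem~\ref{thm:BZ}(1) it is at least $1$ once $s$ is small enough
in terms of $n,p$. Then $(V,E+uB'+u\M)$ is generalised lc.

If $s$ could be arbitrarily small, we would obtain a sequence of such pairs
with $u$ strictly increasing to $1$. Restrict them to general fibres over $R$.
There $D\not\equiv0$, so either $B'$ or the nef part $\frac up(p\M)$ is
numerically nontrivial. The numbers $uk/p$ with $0\le k\le p$, together with
$1$, form a DCC set. This contradicts Theorem~\ref{thm:BZ}(2).
\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{prop:main}
Let $(Z,B+\M)$ be a $\Q$-factorial generalised log Calabi--Yau pair of index
$p$ and dimension at most $n$. Let $g\colon Z\to T$ be a $K_Z$-Mori fibre space
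with $-K_T$ pseudo-effective. Let $H$ be a big divisor on $T$, or $H=0$ if $T$
is a point. Then
\[
\tau(g^*H-K_Z)\le\frac{\tau(H-K_T)+n}{t(n,p)} .
\]
\end{proposition}

\begin{proof}
The divisor $g^*H-K_Z$ is big, since $-K_Z$ is pseudo-effective and $g$-ample.
Let $z\in Z$ be very general, let $0\le G\sq g^*H-K_Z$, and put $\mu=\mult_zG$
and $t=t(n,p)$. Let $E$ be the exceptional divisor of the blow-up of $z$.
Lemma~\ref{lem:threshold}, applied to a general fibre, shows that
$(Z,(1-t)B+tG+(1-t)\M)$ is generalised klt over the generic point of $T$. If
$T$ is a point, the log discrepancy of $E$ gives $t\mu<n$ and we are done.
Assume $\dim T>0$.

We first pass to an ordinary pair. Choose an ample $A_T$ on $T$ such that
$A=g^*A_T-K_Z$ is ample. Choose a rational $0<\delta<1-t$ so small that $H-L$
is big, where $L=tH+\delta A_T$. On a resolution, $(1-t-\delta)\M+\delta A$ is
nef and big. It is thus $\Q$-linearly equivalent to a general ample divisor
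plus an arbitrarily small effective one. Push this down and add
$(1-t-\delta)B+tG$. We obtain a divisor $\Delta$ such that $(Z,\Delta)$ is klt
over the generic point of $T$ and
\[
\Delta\ge tG,\qquad K_Z+\Delta\sq g^*L .
\]

Let $\pi\colon T'\to T$ be the blow-up of $g(z)$, with exceptional divisor $P$.
As $g$ is smooth at $z$, the divisor $E$ dominates $P$ with $m_E=1$. Moreover
$a(E,Z,\Delta)\le n-t\mu$. By \eqref{eq:disc}, the discriminant satisfies
$\Delta_{T'}\ge(t\mu-n)P$. The moduli part on $T'$ is pseudo-effective by
Theorem~\ref{thm:cbf}(1), and $K_{T'}\ge\pi^*K_T$. Therefore
\[
\pi^*(L-K_T)-(t\mu-n)P
\]
is pseudo-effective. Adding $\pi^*(H-L)$, we see that $\pi^*(H-K_T)-(t\mu-n)P$
is big, hence $\Q$-linearly equivalent to an effective divisor. Since $g(z)$ is
very general, $t\mu-n\le\tau(H-K_T)$.
\end{proof}

\section{Rationally connected pairs and their bases}\label{sec:rc}

In this section we fix $n,l$ and assume Theorem~\ref{thm:rc} in dimensions less
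than $n$, for every index. A \emph{base} is a $\Q$-factorial variety $Z$ for
which there exist
\begin{itemize}
\item a rationally connected log Calabi--Yau pair $(X,B)$ of dimension $n$ and
index $l$, and
\item a contraction $f\colon X\to Z$ with rationally connected general fibre.
\end{itemize}
We allow $f$ to be birational or constant.

\subsection{The index of a base}

\begin{lemma}\label{lem:index}
There is $p=p(n,l)$ such that every base carries a generalised log Calabi--Yau
pair of index $p$.
\end{lemma}

\begin{proof}
This is clear if $f$ is constant or birational. Otherwise the general fibre
$(F,B_F)$ is a rationally connected log Calabi--Yau pair of index $l$ and
dimension less than $n$. By assumption it is log bounded up to flops.

Let $r\mid l$ be as in Theorem~\ref{thm:cbf}(2). The trivialising form of $F$
is a section of $r(K_V+\Sigma)$ on a member $(V,\Sigma)$ of a fixed log smooth
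family. After stratification, these sections are parametrised by a vector
bundle. The cyclic cover is birational to the locus of $r$-th roots of the
section in the total space of $\cO_V(K_V+\Sigma)$. So the covers are
birationally bounded, and they have smooth models with bounded Betti numbers.

Theorem~\ref{thm:cbf} now gives a generalised klt pair $(Z,B_Z+\M)$ and a
uniform multiple $p$ of $l$ such that $p\M$ descends to a nef Cartier divisor.
Finally $lf^*L\sim l(K_X+B)\sim0$. A function with divisor $lf^*L$ has no
horizontal zeros or poles, so it comes from $Z$. Thus
$l(K_Z+B_Z+\M_Z)=lL\sim0$.
\end{proof}

\subsection{Birational systems with bounded multiplicity}

\begin{proposition}\label{prop:system}
There is $c=c(n,l)$ with the following property. Let $Z$ be a base such that
$\dim Z<n$ or $K_Z$ is not pseudo-effective. Then there is an integral divisor
$H$ on $Z$ such that $|H|$ defines a birational map and $\tau(H-K_Z)\le c$.
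\end{proposition}

\begin{proof}
We use induction on $\dim Z$, enlarging $c$ at each of the at most $n$ stages.
On a point take $H=0$. Let $p$ be as in Lemma~\ref{lem:index}.

\medskip
\noindent\textbf{Step 1.} \emph{The case where $K_Z$ is pseudo-effective.}

Here $B_Z=0$ and $\M_Z\equiv0$. On a resolution $Z_1$ to which $\M$ descends,
$\M_{Z_1}$ is nef and $-\M_{Z_1}$ is numerically equivalent to an effective
divisor. So $\M_{Z_1}\equiv0$. The manifold $Z_1$ is rationally connected,
hence simply connected. It follows that $p\M_{Z_1}\sim0$, and so $pK_Z\sim0$.

As $\dim Z<n$, the variety $Z$ is isomorphic in codimension one to a normal
variety of bounded degree in a projective space. Let $H$ be the strict
transform of a hyperplane section. By (T2) and (T3), $\tau(H-K_Z)=\tau(H)$ is
bounded.

\medskip
\noindent\textbf{Step 2.} \emph{Passage to a Mori fibre space.}

From now on $K_Z$ is not pseudo-effective. Run a $K_Z$-MMP
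$Z\dashrightarrow Z'$ ending with a Mori fibre space $g\colon Z'\to T$. By
Lemma~\ref{lem:lift}, $Z'$ is a base. The general fibre of $g$ is klt Fano,
hence rationally connected \cite{Zha}. A fibration with rationally connected
base and general fibre has rationally connected total space \cite{GHS}, so $T$
is a base as well.

Let $(Z',B'+\M)$ be given by Lemma~\ref{lem:index}, and let $H_T$ be the
divisor on $T$ given by induction. By Proposition~\ref{prop:main},
$\tau(g^*H_T-K_{Z'})$ is bounded.

\medskip
\noindent\textbf{Step 3.} \emph{Construction of $H$.}

Take a log resolution $\rho\colon W\to Z'$ that also maps to $Z$, to which $\M$
descends, and on which the map given by $|H_T|$ is a morphism. Let $N$ be the
pullback of a hyperplane under this morphism. Then $g^*H_T-\rho_*N$ is
pseudo-effective. Let $\Delta$ be the reduced sum of the $\rho$-exceptional
divisors and the strict transform of $B'$. With $B_W$ the crepant boundary, set
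\[
D=K_W+\Delta+2\M_W+N\sq(\Delta-B_W)+\M_W+N .
\]

We claim that $D$ is big. For $k\gg0$, the divisor $kN-\rho^*K_{Z'}$ is big,
because $|H_T|$ is birational and $-K_{Z'}$ is $g$-ample. Subtracting it from
$kD$ leaves, up to $\Q$-linear equivalence,
\[
k(\Delta-B_W)-\bigl(\rho^*(B'+\M_{Z'})-\M_W\bigr)+(k-1)\M_W .
\]
The divisor $\Delta-B_W$ is effective with support $\Delta$, the middle term is
supported on $\Delta$, and $\M_W$ is nef. So the sum is pseudo-effective for
$k\gg0$, which proves the claim.

By Theorem~\ref{thm:BZ}(3), $|mD|$ is birational for a uniform multiple $m$ of
$p$. Let $H$ be the pushforward of $mD$ to $Z$.

\medskip
\noindent\textbf{Step 4.} \emph{The bound on $\tau$.}

We have $\rho_*D\sq\lceil B'\rceil-B'+\M_{Z'}+\rho_*N$ and
$\lceil B'\rceil\le pB'$. Hence $p(g^*H_T-K_{Z'})-\rho_*D$ is pseudo-effective.
By (T2) and (T1),
\[
\tau(H-K_Z)\le\tau(m\rho_*D-K_{Z'})\le(mp+1)\,\tau(g^*H_T-K_{Z'}),
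\]
and the right-hand side is bounded by Step 2.
\end{proof}

\section{Elliptic fibrations with a rational section}\label{sec:ell}

Let $Y$ be klt of dimension $d=n+1\ge2$ with $lK_Y\sim0$, and let $Y\to X$ be
an elliptic fibration with a rational section. Taking the section as origin,
write the generic fibre as
\[
y^2=x^3+\alpha x+\beta,\qquad \alpha,\beta\in\C(X),
\]
and let $j\in\C(X)$ be its $j$-invariant. An $l$-canonical form on $Y$ without
zeros or poles can be written as $\omega=(dx/y)^l\otimes\eta$, where $\eta$ is
a rational $l$-canonical form on $X$. For a prime divisor $P$ over $X$, put
\[
\lambda_P=\min\Bigl\{\frac{\ord_P\alpha}4,\frac{\ord_P\beta}6\Bigr\},\qquad
\gamma_P=\lambda_P-\frac{\ord_P\eta}{l}.
\]
For $i=0,2,3,\dots$, let $e_i$ be the monomial $x^r$ or $x^ry$ with a pole of
order $i$ at the origin.

\subsection{A local computation}

\begin{lemma}\label{lem:local}
For every prime divisor $P$ over $X$ there is a prime divisor $E_P$ over $Y$
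that dominates $P$ and has the following properties.
\begin{enumerate}
\item $a(E_P,Y)/m_{E_P}=1-\gamma_P$. In particular $\gamma_P<1$.
\item For $\varphi_i\in\C(X)$, the valuation $v_P=\ord_{E_P}/m_{E_P}$ satisfies
\[
v_P\Bigl(\sum\varphi_ie_i\Bigr)=\min_i\{\ord_P\varphi_i+i\lambda_P\}.
\]
\item If $P\subset X$, then $\gamma_P\ge0$. If in addition $\gamma_P=0$ and $j$
has no pole along $P$, then $E_P$ is a divisor on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a uniformiser at $P$, and let $R$ be the discrete valuation ring
obtained by adjoining $u^{1/12}$ to $\cO_P$. Substitute
$x=u^{2\lambda_P}x'$ and $y=u^{3\lambda_P}y'$. The new equation has
coefficients $\alpha',\beta'\in R$, at least one of which is a unit. It defines
a plane cubic $\cE$ over $R$ whose special fibre $F$ is integral and at worst
nodal. So $(\cE,F)$ is lc. If $j$ has no pole along $P$, then $F$ is smooth,
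and it is the only divisor of log discrepancy $0$ for $(\cE,F)$.

Let $E_P$ be the divisor obtained by restricting $\ord_F$ to $\C(Y)$. The
monomials $x'^r,x'^ry'$ are linearly independent on $F$, which gives (2).

The form $dx'/y'=u^{\lambda_P}dx/y$ generates the relative dualising sheaf of
$\cE$. The form $\eta$ is $u^{l+\ord_P\eta}$ times a generator of the
logarithmic $l$-canonical forms along $P$, and such a generator remains one
over $R$. Therefore
\[
\omega=u^{l(1-\gamma_P)}\omega_0,
\]
where $\omega_0$ generates $\cO_\cE(l(K_\cE+F))$.

Let $E$ be any divisor over $Y$ that dominates $P$, and let $E'$ be a divisor
over $\cE$ lying above it. By the Hurwitz formula, passing from $E$ to $E'$
multiplies both $1+\ord(\omega)/l$ and $\ord(u)$ by the ramification index. So
\eqref{eq:form} gives
\begin{equation}\label{eq:local}
\frac{a(E,Y)}{m_E}=1-\gamma_P+\frac{a(E',\cE,F)}{\ord_{E'}u}.
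\end{equation}
Taking $E'=F$ proves (1), since $Y$ is klt.

If $P\subset X$, we can choose $E\subset Y$. The left side of \eqref{eq:local}
is then $1/m_E\le1$, so $\gamma_P\ge0$. If $\gamma_P=0$, then $a(E',\cE,F)=0$.
When $F$ is smooth this forces $E'=F$, and so $E=E_P$.
\end{proof}

\subsection{The boundary on the base}

\begin{lemma}\label{lem:gamma}
Let $J$ be the divisor on $X$ given by a general fibre of $j$, with $J=0$ if
$j$ is constant. Set
\[
\Gamma=\sum_{P\subset X}\gamma_PP+\frac1{12}J,\qquad
\Lambda=\sum_{P\subset X}\lambda_PP .
\]
Then $(X,\Gamma)$ is a log Calabi--Yau pair of index $12l$, and
$12\Lambda\sim-J$.
\end{lemma}

\begin{proof}
Take a resolution $X'\to X$ on which $j$ is a morphism and the divisors of
$\eta,\alpha,\beta$ have simple normal crossing support (omit $\alpha$ or
$\beta$ if it is zero). Let $h=\alpha^3+c\beta^2$ with $c\in\C$ general. On
$X'$ we have $\dv h=12\sum\lambda_PP+J'$, where $J'$ is a general fibre of $j$.
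This gives $12\Lambda\sim-J$. The $12l$-canonical form $\theta=\eta^{12}/h^l$
satisfies
\[
-\frac1{12l}\dv_{X'}\theta=\sum_{P\subset X'}\gamma_PP+\frac1{12}J' .
\]
This divisor has simple normal crossing support, and its coefficients are less
than $1$ by Lemma~\ref{lem:local}(1). Its pushforward is $\Gamma$, which is
effective by Lemma~\ref{lem:local}(3).
\end{proof}

\subsection{Counting log pluricanonical forms}

\begin{proposition}\label{prop:count}
Suppose that $X$ is isomorphic in codimension one to a normal variety $\bar X$
in a projective space, and compute degrees of divisors on $\bar X$. Then $Y$
has a log model $(W,\Delta)$ with
\[
0<\vol(K_W+\Delta)\le d\,\bigl(\deg\bar X+12(l+1)\deg\Gamma\bigr)^{n}.
\]
\end{proposition}

\begin{proof}
Take a log resolution $W$ of $Y$ and of the closure of the section, such that
$q\colon W\to\bar X$ is a morphism. Let $S\subset W$ be the closure of the
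section, and let $A$ be a general hyperplane section of $\bar X$. Let $\Delta$
be the sum of $S$, $q^*A$ and the divisors exceptional over $Y$. Since $S$ is
effective and big over $\bar X$, the divisor $S+q^*A$ is big. Hence
$K_W+\Delta$ is big.

Let $\Sigma$ be the reduced divisor on $\bar X$ formed by $A$, the components
of $\Gamma$ and the poles of $j$. We have $\lceil\Gamma\rceil\le12l\Gamma$, and
the polar divisor of $j$ is linearly equivalent to $J\le12\Gamma$. Thus
\[
\sigma:=\deg\Sigma\le\deg\bar X+12(l+1)\deg\Gamma .
\]

Let $l\mid k$, and let $\varphi\,\omega^{k/l}$ be a section of $k(K_W+\Delta)$.
On the generic fibre, $\varphi$ has a pole of order at most $k$ at the origin
and no other pole. So we can write uniquely
\[
\varphi=\sum_{i\le k}\varphi_ie_i,\qquad\varphi_i\in\C(X).
\]
As $(W,\Delta)$ is lc, the section has a pole of order at most $k$ along every
divisor $E$ over $W$. By \eqref{eq:form}, this means
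$\ord_E\varphi\ge-k\,a(E,Y)$. For every prime divisor $P\subset X$,
Lemma~\ref{lem:local} then gives
\[
v_P(\varphi)\ge-k(1-\gamma_P)\ge-k .
\]
If $P$ is not a component of $\Sigma$, then $E_P$ is a divisor on $Y$ by
Lemma~\ref{lem:local}(3). It is not a component of $\Delta$, so
$v_P(\varphi)\ge0$. By Lemma~\ref{lem:local}(2), these inequalities say that
\[
\varphi_i\in H^0\bigl(\bar X,\lfloor i\Lambda+k\Sigma\rfloor\bigr)
\quad\text{for all }i.
\]

By Lemma~\ref{lem:gamma} we have $\deg\Lambda\le0$, so
$\lfloor i\Lambda+k\Sigma\rfloor$ has degree at most $k\sigma$. A nonzero
section therefore vanishes to order at most $k\sigma$ at a fixed smooth point
of $\bar X$. There are $k$ values of $i$, and so
\[
h^0\bigl(W,k(K_W+\Delta)\bigr)\le k\binom{k\sigma+n}{n}.
\]
Letting $k\to\infty$ gives $\vol(K_W+\Delta)\le d\sigma^n$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
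We use induction on $n$, starting from a point, so \S\ref{sec:rc} applies. If
$B\ne0$, let $Z\to X$ be a small $\Q$-factorialisation. If $B=0$, then $X$ is
not canonical, because a rationally connected manifold has no pluricanonical
forms. In that case let $Z\to X$ be a $\Q$-factorial model that extracts one
divisor of log discrepancy less than $1$.

In both cases the crepant boundary $B_Z$ is effective and nonzero, and its
support contains the divisors exceptional over $X$. So $Z$ is a base, via the
identity map, and $K_Z$ is not pseudo-effective. Let $H$ be given by
Proposition~\ref{prop:system}.

Take a log resolution $W\to Z$ on which the moving part of $|H|$ is free, and
let $A$ be a general member of that moving part. Let $\Delta$ be the reduced
sum of $A$, the divisors exceptional over $Z$ and the strict transform of
$B_Z$. Then $(W,\Delta)$ is a log model of $(X,B)$, and $K_W+\Delta$ is big
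because $A$ is.

The pushforward of $K_W+\Delta$ to $Z$ is $\Q$-linearly equivalent to
$\lceil B_Z\rceil-B_Z+A_Z$, where $A_Z$ is the image of $A$. Subtracting it
from $l(H-K_Z)\sq lH+lB_Z$ leaves a pseudo-effective divisor. By (T1)--(T3),
$\vol(K_W+\Delta)\le(lc)^n$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klt}]
If $d=1$, then $Y$ is a plane cubic. Let $d\ge2$. By Lemma~\ref{lem:gamma} and
Theorem~\ref{thm:rc}, we can choose $\bar X$ in Proposition~\ref{prop:count}
with $\deg\bar X$ and $\deg\Gamma$ bounded in terms of $d$ and $l$. So $Y$ has
a log model of positive and bounded volume, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Theorem~\ref{thm:klt} with $l=1$, it is enough to show that the base $X$ of
the fibration is rationally connected. This is known (see \cite{KL,BDCS}), and
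we recall a short argument.

Suppose not, and let $R$ be a smooth model of the base of the maximal
rationally connected fibration of $X$. It has dimension $r$ with $0<r<d$. It is
not uniruled \cite{GHS}, so $K_R$ is pseudo-effective \cite{BDPP}. Pulling back
$r$-forms along $Y\dashrightarrow R$ gives a pseudo-effective line bundle
$\mathcal L$ on $Y$ with a nonzero map $\mathcal L\to\Omega^r_Y$.

The manifold $Y$ has a Ricci-flat K\"ahler metric in any ample class
\cite{Yau}, so $\Omega_Y^r$ is semistable of slope zero. Thus $\mathcal L$ has
degree at most zero. Being pseudo-effective, it is numerically trivial, and so
it is trivial because $Y$ is simply connected. Then
$h^r(\cO_Y)=h^0(\Omega^r_Y)\ne0$, a contradiction.
\end{proof}

\end{document}
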